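\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\uh}{uh}

\begin{document}

\title{Instance Optimality for the Combinatorial Complexity of\\ Approximating Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every convex body of unit diameter in fixed dimension $d$ is within Hausdorff distance $\eps$ of a polytope with $O(1/\eps^{(d-1)/2})$ faces in total. This is optimal in the worst case, but a particular body may need far fewer. We study how closely the optimum for a given body can be approached. For the number of vertices alone, or of facets alone, logarithmic approximation ratios have been known since the 1990s. Arya, Arya, da Fonseca, and Mount asked whether the total number of faces behaves in the same way.

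We show that it does not. It is NP-hard to approximate the minimum within a factor of $\log^{d/4-O(1)}(1/\eps)$, or within $n^{1/4-O(1/d)}$ for an input with $n$ vertices. This holds for the number of faces, for the number of flags, and even for the number of vertices plus facets. For flags, a random perturbation of the input achieves ratio $O(\log^{2d-2}(1/\eps))$, so the best ratio is $\log^{\Theta(d)}(1/\eps)$.

The hardness comes from a geometric obstruction. There are bodies that can be approximated with $O(n)$ vertices, and also with $O(n)$ facets, for which every approximation has $\Omega(n^{d/4-1})$ vertices or that many facets. We also show that the classical constructions of Dudley and of Bronshteyn and Ivanov can have as many faces as the Upper Bound Theorem permits.
\end{abstract}

\section{Introduction}\label{s:intro}

Replacing a convex body by a polytope with few faces is a basic step in geometric computation. Let $K\subseteq[0,1]^d$ be a convex body, where $d$ is a constant. A convex polytope $P$ is an \emph{$\eps$-approximation} of $K$ if the Euclidean Hausdorff distance between them is at most $\eps$. We write $f_0(P)$ and $f_{d-1}(P)$ for the numbers of vertices and facets of $P$. Its \emph{combinatorial complexity} $f(P)$ is the number of its proper faces. A \emph{flag} is a chain of faces, one of each dimension, and $\Phi(P)$ denotes the number of flags. Thus
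\[
  f_0(P)+f_{d-1}(P)~\le~ f(P)~\le~ d\,\Phi(P).
\]

The worst case is well understood. Dudley~\cite{Dud74} showed that $O(1/\eps^{(d-1)/2})$ facets always suffice, and Bronshteyn and Ivanov~\cite{BrI76} obtained the same bound for vertices. Improving on~\cite{AFM17}, Arya, Arya, da Fonseca, and Mount~\cite{AAFM} proved that one polytope can meet this bound for faces of all dimensions together. In the worst case, therefore, controlling all faces costs no more than controlling the vertices.

Less is known when the benchmark is the best approximation of the body at hand. The classical version of this problem asks for a polytope with the fewest facets (or, by polarity, vertices) nested between two given polytopes. Exact optimization is NP-hard already in $\RE^3$~\cite{DaG97}. Mitchell and Suri~\cite{MiS95} and Clarkson~\cite{Cla93} obtained logarithmic approximation ratios in every fixed dimension, and Br\"onnimann and Goodrich~\cite{BrG95} obtained a constant ratio in $\RE^3$. These algorithms treat the problem as set cover, and they give no control over the other faces beyond McMullen's Upper Bound Theorem~\cite{McM70}. The authors of~\cite{AAFM} asked whether an $O(\log(1/\eps))$ ratio like Clarkson's is possible for the combinatorial complexity, or whether hardness can be proved.

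Our main result answers this question in all sufficiently large fixed dimensions.

\begin{theorem}\label{thm:hard}
There is an absolute constant $c$ such that the following problem is NP-hard for every fixed $d>4c$. Given the $n$ vertices of a rational polytope $K\subseteq[0,1]^d$, a rational $\eps>0$, and an integer $N$, distinguish between these two cases:
\begin{enumerate}
\item[(i)] Some $\eps$-approximation $P$ of $K$ has $\Phi(P)\le N$.
\item[(ii)] Every $\eps$-approximation $P$ of $K$ has $f_0(P)+f_{d-1}(P)>N\log^{d/4-c}(1/\eps)$.
\end{enumerate}
The same holds with the factor $n^{1/4-c/d}$ in (ii). Under the Exponential Time Hypothesis, the cases cannot be distinguished even in time polynomial in the input size and $1/\eps$.
\end{theorem}

The theorem applies to every measure of size that lies between $f_0+f_{d-1}$ and $O(\Phi)$, and in particular to $f$. For flags, its exponent has the right order of growth.

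\begin{theorem}\label{thm:alg}
Given a finite set with convex hull $K\subseteq[0,1]^d$ and $0<\eps\le 1/2$, one can compute in expected polynomial time a simplicial $\eps$-approximation $P$ of $K$ such that
\[
  \mathbb{E}\,\Phi(P)~=~O\big(\log^{2d-2}(1/\eps)\big)\cdot\Phi(Q)
\]
for every $\eps$-approximation $Q$ of $K$.
\end{theorem}

We have $\Phi(Q)=O(f(Q))$ when $Q$ is simplicial or simple, and for all polytopes when $d\le4$. B\'ar\'any asked whether this holds in general (see~\cite{BoP26}). So, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best ratio is $\log^{\Theta(d)}(1/\eps)$ for flags and for faces of simplicial approximations. For faces of arbitrary polytopes the hardness holds as stated, but we obtain the corresponding upper bound only if B\'ar\'any's question has a positive answer.

The closest precursor of Theorem~\ref{thm:alg} is the work of Vernicos and Walsh~\cite{VeW18}. They related the least number of flags of an approximation to volumes in the Hilbert geometry of $K$, with polylogarithmic losses. We borrow their idea of charging a polylogarithmic amount to each flag.

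Behind Theorem~\ref{thm:hard} is a purely geometric fact. The simultaneous optimality of~\cite{AAFM} has no counterpart for individual bodies.

\begin{theorem}\label{thm:both}
For every fixed $d\ge5$ and every large $n$, there are a convex body $K\subseteq[0,1]^d$ and an $\eps>0$ with the following properties. One $\eps$-approximation of $K$ has $O(n)$ vertices, and another has $O(n)$ facets, but every $\eps$-approximation $P$ satisfies $f_0(P)+f_{d-1}(P)=\Omega(n^{d/4-1})$.
\end{theorem}

By the Upper Bound Theorem, no such statement can hold with an exponent above $\floor{d/2}$. It was also asked in~\cite{AAFM} whether the constructions of Dudley and of Bronshteyn and Ivanov have optimal combinatorial complexity. Proposition~\ref{prop:classical} gives a short negative answer for every $d\ge4$.

\subsection*{Overview of Methods}

For a fat body, an $\eps$-approximation is confined to a thin shell, which seems to leave few choices. But about $L=\log(1/\eps)$ length scales lie between $\eps$ and $1$ in each coordinate, and together these scales form a grid. We show that an approximation can be made to choose a monotone Boolean function on this grid, subject to arbitrary prescribed lower and upper bounds. Vertices correspond to minimal true points of the function, and facets to maximal false points. The exponential map that we use for this purpose is familiar from the theory of monomial ideals~\cite{BaS98}.

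Next we split the coordinates into blocks of size $s$. A threshold on the sum of one block is a staircase with $M=\Theta(L^{s-1})$ corners. A conjunction of $t$ such thresholds has about $M^t$ minimal true points, and a disjunction has about $M^t$ maximal false points. We arrange grid points whose values are free, but where choosing false lengthens a conjunction and choosing true lengthens a disjunction. The pigeonhole principle then gives Theorem~\ref{thm:both}.

For Theorem~\ref{thm:hard} we use four blocks, and we connect the free points according to a Boolean formula. If the formula is far from satisfiable, every approximation has $\Omega(M^4)$ vertices or facets. If it is satisfiable, we build a polytope in which at most three blocks interact at any place, so that it has roughly $M^3$ flags. Since $s$ is about $d/4$, the gap is about $L^{d/4}$.

Section~\ref{s:prelim} contains preliminaries, and Section~\ref{s:lift} relates grids to convex bodies. Theorems~\ref{thm:both}, \ref{thm:hard}, and~\ref{thm:alg} are proved in Sections~\ref{s:both}, \ref{s:hard}, and~\ref{s:alg}, respectively.

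\section{Geometric Preliminaries}\label{s:prelim}

Hidden constants may depend on $d$, and approximating polytopes are full-dimensional. Inequalities and maxima of vectors are taken coordinatewise. The all-ones vector is $\one$.

We will bound the number of flags of a polytope by covering it with simple pieces, which are allowed to overlap.

\begin{lemma}\label{lem:union}
If a $d$-polytope $P$ is the union of polytopes $P_1,\dots,P_N$, then $\Phi(P)\le\sum_i\Phi(P_i)$, where the sum is over the $d$-dimensional pieces.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. The $d$-dimensional pieces already cover $P$, so discard the others. Each facet $F$ of $P$ is the union of the sets $P_i\cap F$, which are faces of the pieces. By induction, $\Phi(F)$ is at most the sum of $\Phi(P_i\cap F)$ over those that are facets of the pieces. Now sum over $F$, noting that a facet of $P_i$ lies in at most one facet of $P$.
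\end{proof}

Fix a cube $[0,\Lambda]^d$. For a finite subset $V$ of the cube, define its \emph{upward hull}
\[
  \uh(V)~=~(\conv V+\RE^d_{\ge0})\cap[0,\Lambda]^d .
\]
If $x=\sum_v\mu_v v$ is a convex combination, then the box $[x,\Lambda\one]$ is the Minkowski sum $\sum_v\mu_v[v,\Lambda\one]$. Hence $\uh(V)$ is the convex hull of the boxes $[v,\Lambda\one]$, and it has at most $2^d|V|$ vertices.

Call a nonempty subset of $V$ \emph{tight} if it is affinely independent and all its points minimize, over $V$, one linear function with strictly positive coefficients.

\begin{lemma}\label{lem:tight}
If $\uh(V)$ is $d$-dimensional and $V$ has $N$ tight subsets, then $\Phi(\uh(V))=O(N)$.
\end{lemma}

\begin{proof}
Every point of the polyhedron $\conv V+\RE^d_{\ge0}$ lies above a coordinatewise minimal point $x$ of this polyhedron. The face containing $x$ in its relative interior is bounded, since otherwise we could move $x$ against a recession direction. A linear function that is minimized exactly on a bounded face has strictly positive coefficients. By Carath\'eodory's theorem, $x\in\conv V'$ for a tight set $V'$. So the polytopes $\uh(V')$ cover $\uh(V)$. Each has $O(1)$ vertices, and Lemma~\ref{lem:union} applies.
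\end{proof}

Let $D=d-1$, and let $\Gamma=\{0,\dots,L\}^D$, where $L$ is a large integer. For $G\subseteq\Gamma$, let $\up G$ be the set of grid points that lie above some point of $G$, and let $\down G$ be the set of those that lie below some point of $G$. A set $A$ is an \emph{upper set} if $A=\up A$.

\section{From Upper Sets to Convex Bodies}\label{s:lift}

In this section we associate a convex body with any two upper sets $A\subseteq B\subseteq\Gamma$. Approximating the body will amount to choosing an upper set between them. Let
\[
  T=200D^2,\qquad \Lambda=T^{2L+2},\qquad E(y)=(T^{2y_1},\dots,T^{2y_D}).
\]
Write points of $\RE^d$ as $(x,h)$ with $x\in\RE^D$, and define
\[
  K(A,B)~=~\uh\Big(\{(8E(a),0):a\in A\}\cup\{(E(b),2):b\in B\}\cup\{(0,4)\}\Big).
\]
This body contains $[0,\Lambda]^D\times[4,\Lambda]$. We approximate it with error $3/2$. Scaling by $1/\Lambda$ places it in the unit cube and gives $\eps=3/(2\Lambda)$, so that $\log(1/\eps)=\Theta(L)$.

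The first lemma turns an intermediate upper set into an approximation. A \emph{realization} of $G\subseteq\Gamma$ is a set $W$ obtained by choosing one point in the box $[E(g),8E(g)]$ for each $g\in G$.

\begin{lemma}\label{lem:realize}
Suppose that $A\subseteq\up G\subseteq B$, and let $W$ be a realization of $G$. Then
\[
  P(W)~=~\uh\big((W\times\{1\})\cup\{(0,3)\}\big)
\]
is within Hausdorff distance $1$ of $K(A,B)$.
\end{lemma}

\begin{proof}
Raise the last coordinate of each defining point of $K(A,B)$ by one. The point $(8E(a),1)$ lies above a point of $W\times\{1\}$, because $a\in\up G$. The other raised points lie above $(0,3)$. Conversely, raise the defining points of $P(W)$ by one. The point chosen for $g$ then lies above $(E(g),2)$, where $g\in B$, and $(0,3)$ becomes $(0,4)$. Thus a point of either body with $h\le4$ enters the other body when raised by one. Points of the cube with $h\ge4$ belong to both.
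\end{proof}

The converse must handle arbitrary polytopes, whose facet normals may have either sign. It extracts one set of grid points from the vertices and another from the facets.

\begin{lemma}\label{lem:decode}
Let $P$ be a polytope within Hausdorff distance $3/2$ of $K=K(A,B)$. There are sets $G,H\subseteq\Gamma$ with $|G|\le f_0(P)$ and $|H|\le f_{d-1}(P)$ such that
\[
  A\subseteq\up G,\qquad \Gamma\setminus B\subseteq\down H,\qquad \up G\cap\down H=\emptyset .
\]
\end{lemma}

\begin{proof}
All coordinates of points of $P$ are at least $-3/2$. For each vertex $(x,h)$ of $P$ with $h\le7/4$, put into $G$ the least $y\in\Gamma$ such that $x\le(T/D)E(y)$, if there is one.

Given $a\in A$, consider the affine function
\[
  h+\frac1{48D}\sum_{j=1}^D\frac{x_j+2}{E(a)_j}.
\]
At a point of $P$ within distance $3/2$ of $(8E(a),0)$, its value is at most $3/2+1/4$. So its value is at most $7/4$ at some vertex $(x,h)$ of $P$. The terms of the sum are positive, and $h\ge-3/2$. It follows that $h\le7/4$ and $x\le192D\,E(a)\le(T/D)E(a)$. Hence $a\in\up G$.

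Given $y\in\Gamma\setminus B$, consider the linear function
\[
  h+\frac4{T^2}\sum_{j=1}^D\frac{x_j}{E(y)_j}.
\]
Since $B$ is an upper set, each $b\in B$ has $b_j>y_j$ for some $j$. The function is therefore at least $4$ on $K$. Its value at $(TE(y),2)$ is at most $2.02$, and its gradient has length at most $1.01$. So $(TE(y),2)$ is at distance more than $3/2$ from $K$, and it violates the inequality of some facet of $P$. Assign $y$ to one such facet. For each facet that receives a point, put into $H$ the coordinatewise maximum of the points assigned to it. Then $\Gamma\setminus B\subseteq\down H$.

It remains to show that no $y^*\in H$ lies in $\up G$. Write $y^*=\max(y^1,\dots,y^D)$, where the points $y^i$ are assigned to the same facet. Let $\bar x=(T/D)\sum_iE(y^i)$. The point $(\bar x,2)$ is an average of points violating this facet's inequality, so it is not in $P$.

Suppose that $y^*\in\up G$. Then some vertex $(x,h)$ has $h\le7/4$ and $x\le(T/D)E(y^*)\le\bar x$. Let
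\[
  q~=~(\bar x,2)+16\,(\bar x-x,\;2-h).
\]
The first $D$ coordinates of $q$ lie in $[T,\,17T^{2L+1}+24]$, and the last lies in $[6,58]$. Hence $K$ contains the ball of radius $2$ about $q$. This forces $q\in P$, since a hyperplane separating $q$ from $P$ would leave a point of this ball at distance at least $2$ from $P$. But $(\bar x,2)$ lies on the segment from $(x,h)$ to $q$, a contradiction.
\end{proof}

\section{Vertices versus Facets}\label{s:both}

We now introduce the upper sets used in both lower bounds, and we determine how many points are needed to generate them.

\subsection{Blocks and Staircases}

Fix constants $k$ and $s\ge2$ with $ks\le D$. Divide $ks$ of the coordinates of $\Gamma$ into $k$ \emph{blocks} of size $s$. The remaining coordinates of a point form its \emph{address}. Let $\ell=\floor{(L-2)/s}$ and $\sigma=s\ell$. The \emph{level} of a block is the sum of its coordinates minus $\sigma$. We use two conditions on a grid point:
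\[
  X_b:\ \text{block $b$ has level at least $2$},\qquad
  Y_b:\ \text{block $b$ has level at least $1$}.
\]

Let $\beta$ be an address, and let $\psi$ be a conjunction of such conditions, at most one per block. The \emph{family} $\FF(\beta;\psi)$ consists of the points with address $\beta$ in which block $b$ has level exactly $2$ if $X_b$ occurs in $\psi$, has level exactly $1$ if $Y_b$ occurs, and is the zero vector otherwise. Thus $\up\FF(\beta;\psi)$ is the set of points that satisfy $\psi$ and have address at least $\beta$.

To test an upper set at many places, we use the set of \emph{sites}
\[
  Z=\{z\in\mathbb{Z}^s:\ 0\le z_2,\dots,z_s<\ell,\ \ z_1+\dots+z_s=\sigma\}.
\]
Its size is $M=\ell^{s-1}=\Theta(L^{s-1})$. For $z\in Z^k$ and $\lambda\in\{0,1,2\}^k$, let $[\beta,\lambda,z]\in\Gamma$ be the point with address $\beta$ whose $b$th block is the $b$th site of $z$, with $\lambda_b$ added to its first coordinate. Its vector of levels is $\lambda$. Let $e_b$ be the $b$th unit vector of $\mathbb{Z}^k$.

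The next lemma says that a set which behaves like a conjunction, or a disjunction, of $t$ conditions at a constant fraction of the sites needs $\Omega(M^t)$ generators.

\begin{lemma}\label{lem:count}
Let $\eta>0$ be a constant. Fix an address $\beta$, a level vector $\lambda$, and a set $I$ of $t$ blocks.
\begin{enumerate}
\item[(i)] Suppose that $\lambda_b\ge1$ for $b\in I$, and that for at least an $\eta$ fraction of $z\in Z^k$ we have $[\beta,\lambda,z]\in\up G$ and $[\beta,\lambda-e_b,z]\notin\up G$ for all $b\in I$. Then $|G|=\Omega(M^t)$.
\item[(ii)] Suppose that $\lambda_b\le1$ for $b\in I$, and that for at least an $\eta$ fraction of $z\in Z^k$ we have $[\beta,\lambda,z]\in\down H$ and $[\beta,\lambda+e_b,z]\notin\down H$ for all $b\in I$. Then $|H|=\Omega(M^t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i). By averaging, fix the sites outside $I$ so that the condition holds on a set $V\subseteq Z^I$ of size at least $\eta M^t$. Identify $Z^I$ with $\{0,\dots,\ell-1\}^{t(s-1)}$ through the coordinates $(b,c)$, where $b\in I$ and $2\le c\le s$. Let $R=\lceil4ts/\eta\rceil$. We may assume that $\ell\ge R$.

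Call $z\in V$ \emph{crowded} if, for every $(b,c)$, decreasing that coordinate by some $j\in\{1,\dots,R\}$ gives another point of $V$. On a line in direction $(b,c)$, the points of $V$ that fail this test are more than $R$ apart. So at most $ts(1/R+1/\ell)M^t\le\eta M^t/2$ points of $V$ are not crowded.

Let $z$ be crowded, let $y=[\beta,\lambda,z]$, and choose $g\in G$ with $g\le y$. Fix $(b,c)$, and let $z'\in V$ be obtained by decreasing that coordinate by $j\in\{1,\dots,R\}$. The point $y'=[\beta,\lambda-e_b,z']$ is obtained from $y$ by adding $j-1$ to coordinate $(b,1)$ and subtracting $j$ from coordinate $(b,c)$. Since $y'\notin\up G$, we must have $g_{b,c}>y_{b,c}-R$. This holds for all $(b,c)$, so each $g$ is chosen by at most $R^{t(s-1)}$ crowded points. This proves (i).

For (ii), define crowded points by increasing the coordinates instead. Then $y'=[\beta,\lambda+e_b,z']$ is obtained from $y$ by subtracting $j-1$ from coordinate $(b,1)$ and adding $j$ to coordinate $(b,c)$. A point of $H$ above $y$ is not above $y'$, so it exceeds $y$ by less than $R$ in coordinate $(b,c)$. The same count applies.
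\end{proof}

\subsection{Failure of Simultaneous Optimality}

We can now force an approximation to choose between a long conjunction and a long disjunction.

\begin{proof}[Proof of Theorem~\ref{thm:both}]
Take $L=n$, $s=2$, and $k=\floor{D/2}$, so that $M=\Theta(n)$. Define
\[
  G_1=\bigcup_b\FF(0;X_b),\qquad G_2=\FF(0;Y_1\wedge\dots\wedge Y_k).
\]
Let $A=\up G_1\cap\up G_2$ and $B=\up G_1\cup\up G_2$. By Lemma~\ref{lem:realize}, both $P(E(G_1))$ and $P(E(G_2))$ approximate $K(A,B)$. The first has $O(n)$ vertices, since $|G_1|=O(n)$.

For the second, $\conv E(G_2)+\RE_{\ge0}^D$ is a product of $k$ planar regions with $O(n)$ edges each, and possibly a half-line. It is described by $O(n)$ inequalities $\ang{w,x}\ge1$ with $w\ge0$. Within the cube, $P(E(G_2))$ is then described by $h\ge1$ and the inequalities $\ang{w,x}\ge(3-h)/2$. So it has $O(n)$ facets.

Now let $P$ be any approximation, and take $G$ and $H$ from Lemma~\ref{lem:decode}. Fix $z\in Z^k$. Call an ordered pair $(i,j)$ of distinct blocks \emph{true} if $[0,\one+e_i-e_j,z]\in\up G$, and \emph{false} otherwise. Let $t=\lceil(k-1)/2\rceil\ge d/4-1$. At least half of the $k(k-1)$ pairs have the same value, so one of two cases occurs.
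\begin{itemize}
\item For some $i$, there is a set $I$ of $t$ blocks $j$ with $(i,j)$ false. The point $[0,\one+e_i,z]$ lies in $A\subseteq\up G$. Thus $z$ meets the condition of Lemma~\ref{lem:count}(i) for $\lambda=\one+e_i$.
\item For some $j$, there is a set $I$ of $t$ blocks $i$ with $(i,j)$ true. The point $[0,\one-e_j,z]$ lies outside $B$, and hence in $\down H$. Since $\up G$ and $\down H$ are disjoint, $z$ meets the condition of Lemma~\ref{lem:count}(ii) for $\lambda=\one-e_j$.
\end{itemize}
There are $O(1)$ choices for $\lambda$ and $I$, so one choice works for a constant fraction of all $z$. Lemma~\ref{lem:count} gives $|G|+|H|=\Omega(n^t)$.
\end{proof}

\subsection{The Classical Constructions}

Both classical constructions start from a maximal $\Theta(\sqrt\eps)$-separated set on a sphere of fixed radius around $K$. This net has $\Theta(N)$ points, where $N=1/\eps^{(d-1)/2}$. Let $\pi(z)$ be the point of $K$ nearest to a net point $z$. Bronshteyn and Ivanov take the convex hull of the points $\pi(z)$. Dudley intersects the supporting halfspaces at $\pi(z)$ with outer normals $z-\pi(z)$. The Upper Bound Theorem gives $O(N^{\floor{d/2}})$ faces in either case, and this cannot be improved.

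\begin{proposition}\label{prop:classical}
For each of the two constructions there is a body of unit diameter such that, for every small $\eps$ and every net, almost every rotation of the body yields a polytope with $\Omega(N^{\floor{d/2}})$ faces.
\end{proposition}

\begin{proof}
Let $k=\floor{d/2}$. Write $x=(x_0,x_1,\dots,x_k)$, where $x_0\in\RE^{d-2k}$ and $x_1,\dots,x_k\in\RE^2$. Consider $K_1=\{\sum_i\|x_i\|\le r\}$ and $K_\infty=\{\max_i\|x_i\|\le r\}$, with $r$ chosen in each case to give unit diameter.

For each $i\ge1$, take a sufficiently small fixed cap of the sphere, centered in the $i$th plane. It contains $\Omega(N)$ net points $z$. For almost every rotation, the unit vectors $z_i/\|z_i\|$ of these points are distinct. Let $U_i$ be the set of these vectors.

For $K_1$, the points in the cap satisfy $\|z_i\|-r>\max_{j\ne i}\|z_j\|$, and so $\pi(z)=rz_i/\|z_i\|$. For any $u_1\in U_1,\dots,u_k\in U_k$, the function $\sum_i\ang{u_i,x_i}$ is maximized over $K_1$ exactly on $\conv\{ru_1,\dots,ru_k\}$. The Bronshteyn--Ivanov polytope lies in $K_1$ and contains this simplex, so it has the simplex as a face.

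For $K_\infty$, the points in the cap satisfy $\|z_i\|>r>\max_{j\ne i}\|z_j\|$. Dudley's inequalities therefore include $\ang{u,x_i}\le r$ for all $u\in U_i$. The point $(0,ru_1,\dots,ru_k)$ lies in $K_\infty$, and hence in Dudley's polytope. Among the inequalities just listed, it attains equality exactly in those of $u_1,\dots,u_k$. Different tuples thus give points in the relative interiors of different faces.
\end{proof}

\section{Hardness of Approximation}\label{s:hard}

In this section we prove Theorem~\ref{thm:hard}. We use $k=4$ blocks. As before, the free choices are made at level vectors $\one+e_i-e_j$. The address determines which choices interact.

\subsection{A Selection Problem}

An instance of the \emph{selection problem} consists of clauses and conflicts. Each \emph{clause} has a \emph{row} $i\in\{1,2,3,4\}$ and two or three \emph{slots} of its own. Its slots have distinct \emph{columns} in $\{1,2,3,4\}\setminus\{i\}$. If there are only two slots, the unused column is called \emph{missing}. A \emph{conflict} is a pair of slots that have the same column and belong to clauses of different rows. The \emph{conflict graph} has the clauses as vertices and one edge for each conflict.

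A set of slots \emph{violates} a clause if it contains none of its slots, and it violates a conflict if it contains both of its slots. Let $m$ be the total number of clauses and conflicts.

\begin{lemma}\label{lem:select}
There are an absolute constant $\eta>0$ and a polynomial-time reduction from 3SAT to the selection problem with the following properties. The conflict graph is simple, triangle-free, and of degree bounded by an absolute constant. If the formula is satisfiable, one can select exactly one slot per clause without violating a conflict. Otherwise, every set of slots causes at least $\eta m$ violations.
\end{lemma}

\begin{proof}
We use the PCP theorem in the form given by Feige~\cite{Fei98}. It reduces 3SAT to formulas in which each clause has three distinct variables and each variable occurs five times. Satisfiable formulas remain satisfiable, and in the other case every assignment fails a fixed positive fraction of the clauses.

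Give each clause of this formula row $4$, with slots in columns $1,2,3$ for its literals. For each pair of contradictory literal occurrences, in columns $j$ and $j'$, insert a chain of new clauses with two slots each. If $j\ne j'$, the chain is one clause with columns $(j,j')$. If $j=j'$, it is three clauses with columns $(j,j_1)$, $(j_1,j_2)$, and $(j_2,j)$, where $\{j,j_1,j_2\}=\{1,2,3\}$. The row of a new clause is the element of $\{1,2,3\}$ that is not one of its columns. Join the first occurrence to the first slot of the chain by a conflict. Likewise join the second slot of each new clause to the first slot of the next, and the last slot to the second occurrence.

Adjacent clauses have different rows. The conflict graph is simple, and it is bipartite because each chain has an odd number of new clauses. Its degree is bounded, and $m$ is linear in the size of the formula.

Given a satisfying assignment, select one true literal in each original clause. Each chain then has an unselected end. In every clause of the chain, select the slot that faces this end. No conflict is violated.

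Conversely, consider a set of slots with $v$ violations. If it contains both occurrences at the ends of a chain, then a clause or conflict of that chain is violated. Remove both occurrences for every such chain. The remaining literals are consistent, and they satisfy all but at most $2v$ original clauses. In the unsatisfiable case this gives $v\ge\eta m$.
\end{proof}

\subsection{The Construction}

Suppose that the initial 3SAT formula has $\nu$ clauses, and let $L=\lceil\sqrt\nu\rceil$. We may assume that $\nu$ is large. The clauses, slots, and conflicts of the selection instance are called \emph{items}. There are at most $L^C$ of them, for an absolute integer constant $C$.

Each item $x$ receives a set $S(x)$ of \emph{tags}, where a tag is a clause or a slot. For a clause $r$, a slot $p$ of $r$, and a conflict $q$ between clauses $r$ and $r'$, let
\begin{align*}
 S(r)&=\{r\}\cup\{\text{slots that conflict with a slot of }r\},\\
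 S(p)&=S(r)\cup\{p\},\\
 S(q)&=S(r)\cup S(r').
\end{align*}
A slot of $r$ is never in $S(r)$, and it is in $S(r')$ exactly when it conflicts with a slot of $r'$. Since the conflict graph is simple, we obtain two facts.
\begin{enumerate}
\item[(T1)] For a clause $r$, we have $S(x)\subseteq S(r)$ only for $x=r$.
\item[(T2)] For a conflict $q=\{p,p'\}$ between $r$ and $r'$, we have $S(x)\subseteq S(q)$ exactly for $x\in\{r,r',p,p',q\}$.
\end{enumerate}

We encode these sets by addresses. The sets have bounded size, and each tag occurs in a bounded number of them. So we can greedily color the tags, with an absolute constant number of colors, so that the tags in each $S(x)$ have distinct colors. Give each color a \emph{register} of $2C$ address coordinates. Give each tag a different code of the form
\[
  (a_1,\dots,a_C,\,L-a_1,\dots,L-a_C),\qquad 0\le a_i\le L .
\]
The vector of a tag has its code in the register of its color and zeros elsewhere. For a set $S$ of tags, let $\beta(S)$ be the maximum of their vectors, and write $\beta(x)$ for $\beta(S(x))$. The codes are nonzero and pairwise incomparable. Consequently, for every set $S$ and item $x$,
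\begin{equation}\label{eq:order}
  \beta(S)\le\beta(x)\quad\Longleftrightarrow\quad S\subseteq S(x).
\end{equation}
The registers occupy $D_0$ coordinates, where $D_0$ is an absolute constant. Set $s=\floor{(D-D_0)/4}$, which is at least $2$ if the constant $c$ of the theorem is large enough. Leftover coordinates belong to the address and are zero in every $\beta(S)$.

For a conflict in column $j$ between rows $i$ and $i'$, call the fourth index $l$ its \emph{spare block}. Let $A$ be the upper set generated by these families:
\begin{itemize}
\item $\FF(\beta(r);\,X_i\wedge\bigwedge_{j\ne i}Y_j)$, for each clause $r$ of row $i$;
\item $\FF(\beta(q);Y_j)$ and $\FF(\beta(q);X_l)$, for each conflict $q$ with column $j$ and spare block $l$.
\end{itemize}
Let $B$ be the set of points $y\in\Gamma$ that obey these rules:
\begin{itemize}
\item If the address of $y$ is at most $\beta(r)$, for a clause $r$ of row $i$, then $y$ satisfies $X_i$. It also satisfies $Y_j$ if column $j$ is missing in $r$.
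\item If the address of $y$ is at most $\beta(q)$, for a conflict $q$ in column $j$, then $y$ satisfies $Y_j\vee\bigvee_{b\ne j}X_b$.
\end{itemize}
Then $B$ is an upper set, and $A\subseteq B$ by (T1), (T2), and~\eqref{eq:order}. Our instance is $K=K(A,B)$.

\subsection{Unsatisfiable Formulas}

An approximation of $K$ determines a set of slots at every tuple of sites. Each violation produces a conjunction or disjunction of all four blocks.

\begin{lemma}\label{lem:sound}
If the formula is unsatisfiable, then every polytope $P$ within Hausdorff distance $3/2$ of $K$ has $f_0(P)+f_{d-1}(P)=\Omega(M^4)$.
\end{lemma}

\begin{proof}
Take $G$ and $H$ from Lemma~\ref{lem:decode}, and note that $\up G\subseteq B$. Given $z\in Z^4$, select a slot $p$ of row $i$ and column $j$ if its \emph{test point} $[\beta(p),\one+e_i-e_j,z]$ lies in $\up G$. By Lemma~\ref{lem:select} and averaging, some fixed clause or conflict is violated for at least an $\eta$ fraction of all $z$. Consider these $z$.

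Suppose that it is a clause $r$ of row $i$. The point $[\beta(r),\one+e_i,z]$ lies in $A\subseteq\up G$. Lowering the level of block $i$, or of a missing column, gives a point outside $B$. Lowering the level of any other block gives a point below the test point of an unselected slot. None of these four points lies in $\up G$, so Lemma~\ref{lem:count}(i) gives $|G|=\Omega(M^4)$.

Suppose that it is a conflict $q$ in column $j$. The point $[\beta(q),\one-e_j,z]$ lies outside $B$, and hence in $\down H$. Raising the level of block $j$, or of the spare block, gives a point of $A$. Raising the level of either other block gives a point above the test point of a selected slot. All four points lie in $\up G$, and so outside $\down H$. Lemma~\ref{lem:count}(ii) gives $|H|=\Omega(M^4)$.
\end{proof}

\subsection{Satisfiable Formulas}

For the upper bound, we first observe that a single staircase has few bounded faces, all of them small.

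\begin{lemma}\label{lem:stair}
Let $\tau\le L$. For $w\in\RE^s_{>0}$, consider the set of minimizers of $\sum_cw_cT^{2z_c}$ over nonnegative integer vectors $z$ with sum $\tau$. This set has $O(1)$ elements, and $O(M)$ different sets arise as $w$ varies.
\end{lemma}

\begin{proof}
Suppose that two minimizers satisfy $z_a\ge z'_a+2$. Choose $b$ with $z_b<z'_b$. Move one unit from coordinate $a$ to coordinate $b$ in $z$, and one unit from $b$ to $a$ in $z'$. By strict convexity of the exponential function, the sum of the two objective values decreases, a contradiction. So all minimizers are within $1$ of each other in every coordinate. There are $O(L^{s-1})$ choices for one minimizer, and then $O(1)$ choices for the set.
\end{proof}

The remaining task is to keep a fourth staircase from taking part in any tight set. We use the freedom in choosing a realization to hide the unwanted combinations.

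\begin{lemma}\label{lem:complete}
If the formula is satisfiable, then some polytope within Hausdorff distance $1$ of $K$ has $O(m^{2D_0+3}M^3)$ flags.
\end{lemma}

\begin{proof}
Select one slot in each clause without violating a conflict. Call two items $x,x'$ \emph{compatible} if $S(x)\cup S(x')\subseteq S(x'')$ for some item $x''$. We define a set $G$ together with a realization $W$, in which each coordinate of $E(g)$ is multiplied by a \emph{scale} between $1$ and $8$.
\begin{itemize}
\item For a clause $r$ with row $i$ and selected column $j^*$, take $\FF(\beta(r);\,X_i\wedge\bigwedge_{j\ne i,j^*}Y_j)$, with scale $8$.
\item For a conflict, take its two families from the definition of $A$, with scale $8$.
\item For a slot $p$ with row $i$ and column $j$, take $\FF(\beta(p);X_i)$ if $p$ is selected, and $\FF(\beta(p);Y_j)$ otherwise. Use scale $2$ in the register of the tag $p$, and scale $4$ elsewhere.
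\item For each incompatible pair $x,x'$, take the point with address $\beta(S(x)\cup S(x'))$ and all blocks zero, with scale $1$. Call these points \emph{guards}.
\end{itemize}
Clearly $A\subseteq\up G$. The first three kinds of points lie in $B$ by (T1), (T2), and~\eqref{eq:order}. The guards lie in $B$ because, by~\eqref{eq:order}, neither rule applies to them. By Lemma~\ref{lem:realize}, $P(W)$ is within distance $1$ of $K$.

Fix $w\in\RE^D_{>0}$, and consider the points of $W$ that minimize $\ang{w,\cdot}$. All coordinates of these points are positive, so $\frac12\max(v,v')$ lies strictly below $\frac12(v+v')$. Therefore:
\begin{equation}\label{eq:hide}
  \text{if $v,v'$ are minimizers, then no $v''\in W$ satisfies $v''\le\tfrac12\max(v,v')$.}
\end{equation}
Call an item \emph{present} if one of its families contains a minimizer. We claim that the families of the present items use at most three of the conditions $X_b,Y_b$ in total.

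Present items are pairwise compatible, since otherwise their guard contradicts~\eqref{eq:hide}. So any two clauses that occur among their tags occur together in some $S(x'')$, and hence are adjacent. The conflict graph is triangle-free, so at most two clauses occur.

If only one clause $r$ occurs, the present items are among $r$ and its slots. Each slot uses one of the three conditions of the family of $r$, and the claim holds.

Suppose that two clauses $r,r'$ occur. Let $q=\{p,p'\}$ be their conflict, with $p$ in $r$. Only $S(q)$ contains both clauses. By compatibility, every present item $x$ has $S(x)\subseteq S(q)$, and so $x\in\{r,r',p,p',q\}$ by (T2).

We show that $r$ is not present. Otherwise, let $v$ be a minimizer from its family. Since the tag $r'$ occurs, there is also a minimizer $v'$ from a family of $r'$, $p'$, or $q$. The condition defining the family of $p$ is one of those of $r$. Let $v''$ be the realized point of the family of $p$ that has the same grid coordinates as $v$ in the block of this condition. Outside the register of $p$, the grid coordinates of $v''$ are at most those of $v$, and the scales are $4$ and $8$. In the register of $p$, the point $v'$ carries the code of $p$, because $p\in S(r')$. Its scale there is at least $4$, since $p$ and $p'$ have different colors, while that of $v''$ is $2$. Hence $v''\le\frac12\max(v,v')$, contradicting~\eqref{eq:hide}.

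By symmetry, $r'$ is not present either. At most one of $p,p'$ is selected, so the families of $p,p',q$ use the two conditions of $q$ and at most one other. This proves the claim.

Now we count. The argument above leaves $O(m)$ possibilities for the collection of families that contain minimizers, and each collection has $O(1)$ members. Within a family, the minimization splits over the blocks. The optimal grid vectors in a block depend only on $w$ and the condition, since the scale is constant on the block. By the claim and Lemma~\ref{lem:stair}, the minimizers other than guards form a set of size $O(1)$, and there are $O(mM^3)$ possibilities for this set.

There are $O(m^2)$ guards, and they lie in an affine subspace of dimension $D_0$. An affinely independent set thus contains at most $D_0+1$ of them. It follows that $(W\times\{1\})\cup\{(0,3)\}$ has $O(m^{2D_0+3}M^3)$ tight subsets. Lemma~\ref{lem:tight} completes the proof.
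\end{proof}

\subsection{The Approximation Gap}

It remains to compare the two bounds.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Scale $K$ by $1/\Lambda$, and let $\eps=3/(2\Lambda)$. The body has $n=O(L^{d-1})$ vertices, with $O(L)$ bits each, and it can be computed in polynomial time. Since $m\le L^C$, we may take $N=\Theta(L^{C(2D_0+3)}M^3)$ so that Lemma~\ref{lem:complete} gives case (i) for satisfiable formulas. For unsatisfiable formulas, Lemma~\ref{lem:sound} gives
\[
  \frac{f_0(P)+f_{d-1}(P)}{N}~=~\Omega\big(L^{s-1-C(2D_0+3)}\big)~=~\Omega\big(L^{d/4-c+1}\big)
\]
for a suitable absolute constant $c$. Recall that $\log(1/\eps)=\Theta(L)$. For large $L$, this ratio exceeds both $\log^{d/4-c}(1/\eps)$ and $n^{1/4-c/d}$.

Finally, $1/\eps=2^{O(\sqrt\nu)}$. An algorithm with running time polynomial in the input size and $1/\eps$ would decide 3SAT formulas with $\nu$ clauses in time $2^{O(\sqrt\nu)}$. By the sparsification lemma~\cite{IPZ01}, this contradicts the Exponential Time Hypothesis.
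\end{proof}

\section{Approximation by Random Perturbation}\label{s:alg}

In this section we prove Theorem~\ref{thm:alg}. The competing polytope $Q$ appears only in the analysis, where it supplies a small set of test directions. Let $h_P(u)=\max_{x\in P}\ang{u,x}$ denote the support function of $P$.

\begin{lemma}\label{lem:dirs}
Let $Q$ be a polytope of diameter $O(1)$, and let $0<\delta\le\rho\le1$. There is a set $U$ of
\[
  O\Big(\Phi(Q)\big((\rho/\delta)\log(2/\delta)\big)^{d-1}\Big)
\]
unit vectors with the following property. For every polytope $P$ within Hausdorff distance $\rho$ of $Q$ and every facet $F$ of $P$, some $u\in U$ satisfies $h_P(u)-\ang{u,x}=O(\delta)$ for all $x\in F$.
\end{lemma}

\begin{proof}
Take the barycentric subdivision of the normal fan of $Q$, intersect its cones with the orthants, and triangulate the pieces. This covers $\RE^d$ by $O(\Phi(Q))$ simplicial cones, on each of which $h_Q$ is linear.

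Let $\theta=\delta/\rho$. For a cone with unit generators $a_1,\dots,a_d$, consider the vectors $\sum_i\alpha_ia_i$ in which the largest coefficient is $1$, and every coefficient is either $0$ or an integer power of $1+\theta$ that is at least $\delta/2$. They have length at least $1$, since the $a_i$ lie in one orthant. Let $U$ consist of their normalizations, over all cones. It has the stated size.

Write an outer normal of $F$ as $u_0=\sum_i\alpha_ia_i$ in one of the cones, with $\max_i\alpha_i=1$. Obtain $u_1$ by rounding each coefficient $\alpha_i\ge\delta$ down to a power of $1+\theta$. Obtain $u_2$ from $u_1$ by setting the other coefficients to zero. Then $u_2/\|u_2\|\in U$.

For $x\in F$, the function $g(u)=h_P(u)-\ang{u,x}$ is convex, nonnegative, and $O(1)$-Lipschitz, and $g(u_0)=0$. The $i$th coefficient of $v=(u_1-u_0)/\theta$ has absolute value at most $\alpha_i$, so both $u_0+v$ and $u_0-v$ lie in the cone. Since $h_Q$ is linear there and $|h_P(u)-h_Q(u)|\le\rho\|u\|$,
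\[
  g(u_0+v)+g(u_0-v)~=~h_P(u_0+v)+h_P(u_0-v)-2h_P(u_0)~=~O(\rho).
\]
By convexity, $g(u_1)\le\theta\,g(u_0+v)=O(\delta)$. As $\|u_2-u_1\|\le d\delta$, we also have $g(u_2)=O(\delta)$. Normalizing $u_2$ does not increase $g$.
\end{proof}

We combine this with a standard property of exponential noise, used for example in~\cite{MPX13}: after the perturbation, few points are nearly tied for the maximum in a fixed direction.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Keep one input point in each occupied cell of a grid whose cells have diameter at most $\eps/4$. This leaves $O(1/\eps^d)$ points. Duplicate points if necessary, so that there are more than $d$. Add to each point an independent random vector with density proportional to $e^{-\|\xi\|/\delta}$, where $\delta=\eps/(c_1\log(1/\eps))$. If the constant $c_1$ is large enough, then with probability at least $1/2$ all these vectors have length at most $\eps/4$. Call such a trial \emph{successful}. Repeat until a trial succeeds, and output the convex hull $P$ of the perturbed points. It is within distance $\eps/2$ of $K$, and it is almost surely simplicial.

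Let $Q$ be any $\eps$-approximation of $K$, and take $U$ from Lemma~\ref{lem:dirs} with $\rho=2\eps$. The set $U$ does not depend on the random choices, and $|U|=O(\Phi(Q)\log^{2d-2}(1/\eps))$. In a successful trial, each facet of $P$ is spanned by $d$ points that are within $c_2\delta$ of the maximum in some direction $u\in U$, for a constant $c_2$.

Fix $u$ and a set $I$ of $d$ points, and consider one unconditioned trial. Let $\mathcal{E}_I$ be the event that all points of $I$ are within $c_2\delta$ of the maximum in direction $u$. Translating their noise vectors by $c_2\delta u$ changes the joint density by a factor of at most $e^{c_2d}$. Up to a null set, it maps $\mathcal{E}_I$ into the event that $I$ consists of the $d$ highest points in direction $u$. The latter events are disjoint for different $I$, so
\[
  \sum_I\Pr[\mathcal{E}_I]~\le~e^{c_2d}.
\]
Summing over $U$ and conditioning on success, the expected number of facets of $P$ is at most $2e^{c_2d}|U|$. Each facet lies in $d!$ flags.

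If every perturbed point is moved by a further distance of at most $\delta$, only the constant $c_2$ changes. It therefore suffices to generate the points to this precision and place them in general position, which takes polynomially many bits. The convex hull is computable in polynomial time, since $d$ is fixed.
\end{proof}

\section{Conclusion and Open Problems}\label{s:conclusion}

In the worst case, vertices, facets, and all other faces of an approximating polytope can be minimized together. We have shown that for a given body these goals can be far apart, and that minimizing the total is much harder than minimizing either the vertices or the facets. Our reduction has some slack: the hardness persists if the algorithm is allowed $3/2$ times the error of its competitor.

Several questions remain. The exponent of the best ratio for flags lies between $d/4-O(1)$ and $2d-2$, and we do not know its leading constant. We have not tried to minimize the constant $c$ in Theorem~\ref{thm:hard}, and it would be interesting to know whether a logarithmic ratio is possible in dimension four. A bound of $\Phi(P)\le f(P)\log^{O(d)}f(P)$, which is weaker than what B\'ar\'any asked for, would extend the upper bound of $\log^{O(d)}(1/\eps)$ to the number of faces of arbitrary polytopes.

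Finally, the bodies of Theorem~\ref{thm:both} have $n=\Theta(\log(1/\eps))$. Can the cost of having both few vertices and few facets, relative to the two separate optima, be as large as a power of $1/\eps$?

\end{document}
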